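\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\mf}{\overline\rho}
\newcommand{\Xb}{\overline X}
\newcommand{\Vb}{\overline V}
\newcommand{\Zb}{\overline Z}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Vt}{\widetilde V}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\res}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
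\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Uniform-in-time propagation of chaos for the Cucker--Smale model with unbounded initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Cucker--Smale model propagates chaos uniformly in time, at the Monte Carlo rate, for initial laws whose support may be unbounded in both position and velocity. For the communication rate $(1+r^2)^{-\beta/2}$, finitely many polynomial moments suffice when $\beta<1$, and one exponential velocity moment is added when $\beta=1$. The communication strength is arbitrary. For non-degenerate Gaussian data, the estimate holds if and only if $\beta\le1$. The proof rests on a weighted uniform-in-time stability estimate, in which a cancellation along the direction of motion keeps the sensitivity of each trajectory polynomial in the distance that it can reach.
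\end{abstract}

\section{Introduction}

\subsection{The model and its mean-field limit}

Let $z_j=(x_j,v_j)$, $j\ge1$, be independent samples from a law $\mf_0\in\mathcal P(\R^d\times\R^d)$. The Cucker--Smale system~\cite{CS} of size $J$ started from these samples is
\begin{equation}\label{eq:ips}
\dot X^j_t=V^j_t,\qquad
\dot V^j_t=-\frac KJ\sum_{k=1}^J\psi\bigl(|X^j_t-X^k_t|\bigr)\bigl(V^j_t-V^k_t\bigr),\qquad
(X^j_0,V^j_0)=z_j .
\end{equation}
The communication strength $K$ is positive, and the communication rate $\psi\colon[0,\infty)\to(0,1]$ is always assumed Lipschitz continuous and non-increasing. The standard example is
\begin{equation}\label{eq:standard}
\psi(r)=(1+r^2)^{-\beta/2},\qquad \beta\ge0 .
\end{equation}
Set $\Psi(x)=\psi(|x|)$ and $H(x,v)=\Psi(x)v$. For large $J$, the particles are expected to behave as independent copies of the mean-field process
\begin{equation}\label{eq:mf}
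\frac{\dd\Xb_t}{\dd t}=\Vb_t,\qquad
\frac{\dd\Vb_t}{\dd t}=-K(H\star\mf_t)(\Xb_t,\Vb_t),\qquad
\mf_t=\operatorname{Law}(\Xb_t,\Vb_t).
\end{equation}
A solution of~\eqref{eq:mf} is required to have $\E|\Vb_t|$ locally bounded in time. We quantify this approximation on the whole half-line $t\ge0$ when $\mf_0$ is not compactly supported. Two difficulties then appear. Unbounded positions leave no positive lower bound on the communication between particles, and unbounded velocities leave no upper bound on the Lipschitz constant of the force.

\subsection{Literature review}

\paragraph{Compactly supported data.}
Suppose that the initial positions and velocities in~\eqref{eq:ips} have diameters at most $D_X$ and $D_V$, where
\begin{equation}\label{eq:strong}
D_V<K\int_{D_X}^\infty\psi(r)\,\dd r .
\end{equation}
The Lyapunov method of Ha and Liu~\cite{HL}, in the form given in~\cite{HKZ}, then yields
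\begin{equation}\label{eq:haliu}
\sup_{t\ge0}\max_{j,k}|X^j_t-X^k_t|\le x_\infty,\qquad\text{where}\quad K\int_{D_X}^{x_\infty}\psi(r)\,\dd r=D_V .
\end{equation}
In this regime, Ha, Kim and Zhang~\cite{HKZ} proved uniform-in-time stability and a qualitative uniform-in-time mean-field limit. For non-integrable $\psi$, Nguyen and Shvydkoy~\cite{NS} obtained propagation of chaos with an error of order $t/\sqrt J$. The result closest to ours is due to Gerber and Vaes. To state it, write $Z^j=(X^j,V^j)$ and let $\Zb^j=(\Xb^j,\Vb^j)$ be the copy of~\eqref{eq:mf} started from $z_j$, as in Sznitman's coupling~\cite{Sz}. Since the barycenters of the two systems drift apart, they are removed: for a family $(Y^j)_{j\le J}$, put $\Delta Y^j=Y^j-\frac1J\sum_kY^k$.

\begin{theorem}[Gerber and Vaes~\cite{GV}]\label{thm:GV}
If $\mf_0$ has compact support, with diameters satisfying~\eqref{eq:strong}, then there is a constant $C$ such that $\sup_{t\ge0}\E|\Delta Z^j_t-\Delta\Zb^j_t|^2\le C/J$ for all $J$.
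\end{theorem}

The constant depends on the diameters of the support.

\paragraph{Unbounded data on finite time intervals.}
Bolley, Ca\~nizo and Carrillo~\cite{BCC} treat unbounded velocities by truncation. With exponential moments, their mean-square rate has an exponent that deteriorates with time, and with stronger exponential moments it is $J^{-1+\eps}$. Ha and Wang~\cite{HW2} recently proved a finite-time Osgood-type stability estimate under an exponential velocity moment. They deduce convergence of the empirical measure on $[0,T]$ at a rate $J^{-\eta_T}$. Their uniqueness theorem in~\cite{HW1} also requires an exponential velocity moment.

\paragraph{Unbounded data for large times.}
Flocking in the mean-square sense is proved for fully unbounded data in~\cite{HW1}. For~\eqref{eq:standard} with $0<\beta<1$, Markou~\cite{Ma} weakens the moment assumptions and shows that the centered characteristic issued from $(x,v)$ stays within distance $C(1+|x|+|v|^{1/(1-\beta)})$ of the origin. That work does not assert uniqueness. Ha, Wang and Yoon~\cite{HWY} single out uniform-in-time stability and the mean-field limit for unbounded data as an open problem. They show that the uniform stability estimate of the compact theory can fail in this setting, and they prove a uniform-in-time mean-field limit for a modified model, in which $\psi$ is evaluated at a spatial moment of the whole flock.

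\paragraph{Related uniform-in-time estimates.}
We refer to~\cite{CCT} for a comparison of~\eqref{eq:ips} with a Lagrangian alignment flow, to~\cite{KRT} for the Motsch--Tadmor model, and to~\cite{CZ} for singular rates in dimension one.

\subsection{Contribution and organization of the paper}

Our main result, Theorem~\ref{thm:main}, extends Theorem~\ref{thm:GV} to unbounded data, for the original model and with no loss in the rate. It is stated in Section~\ref{sec:main}, along with a well-posedness result and a converse for integrable $\psi$. Section~\ref{sec:aux} collects the deterministic estimates that we need. The positive results are derived from them in Section~\ref{sec:proofmain}, the converse is proved in Section~\ref{sec:failure}, and the deterministic estimates are proved in Section~\ref{sec:auxproofs}.

\section{Main results}\label{sec:main}

\paragraph{Preliminaries.}
Except in Proposition~\ref{prop:failure} and its proof, we work under the following assumption.

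\begin{assumption}\label{ass}
There are $\beta\in[0,1]$, $c_\psi>0$ and $L>0$ such that, for almost every $r\ge0$,
\[
\psi(r)\ge\frac{c_\psi}{(1+r)^\beta},\qquad |\psi'(r)|\le\frac{L\,\psi(r)}{1+r}.
\]
\end{assumption}

This covers~\eqref{eq:standard} and $(1+r)^{-\beta}$ for all $\beta\in[0,1]$. We measure the size of an initial state by its \emph{range}
\begin{equation}\label{eq:range}
\Lambda(x,v)=
\begin{cases}
(1+|x|)+|v|^{1/(1-\beta)}&\text{if }\beta<1,\\[2pt]
(1+|x|)^2+\exp\bigl(8|v|/(c_\psi K)\bigr)&\text{if }\beta=1,
\end{cases}
\end{equation}
which will bound the distance that the particle can reach from the flock. Throughout, $M$ denotes a moment bound specified in each statement. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $(K,\beta,c_\psi,L,M)$. In particular, they do not depend on $J$, on time or on the dimension. Finally, $W_p$ is the Wasserstein distance, and $\mathcal R\mu$ is the translate of $\mu$ with zero mean.

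We first make sure that the mean-field process is well defined.

\begin{proposition}[Well-posedness]\label{prop:wp}
Let Assumption~\ref{ass} hold. If $\int\Lambda^{10}\,\dd\mf_0<\infty$, then~\eqref{eq:mf} has a global solution, and it is pathwise unique. If two initial laws $\mf_0,\overline\sigma_0$ have zero mean velocity and satisfy $\int\Lambda^{16}\,\dd(\mf_0+\overline\sigma_0)\le M$, then
\begin{equation}\label{eq:W1W2}
\sup_{t\ge0}W_1(\mf_t,\overline\sigma_t)\le C\,W_2(\mf_0,\overline\sigma_0).
\end{equation}
\end{proposition}

\begin{theorem}[Uniform-in-time propagation of chaos for unbounded data]\label{thm:main}
Let Assumption~\ref{ass} hold, let $K>0$ be arbitrary, and suppose that $\int\Lambda^{20}\,\dd\mf_0\le M$. There is a constant $C_{\rm Chaos}=C_{\rm Chaos}(K,\beta,c_\psi,L,M)$ such that, for all $J\ge1$ and $j\le J$,
\begin{equation}\label{eq:main}
\E\Bigl[\,\sup_{t\ge0}\Bigl(\bigl|\Delta X^j_t-\Delta\Xb^j_t\bigr|^2+\bigl|\Delta V^j_t-\Delta\Vb^j_t\bigr|^2\Bigr)\Bigr]\le\frac{C_{\rm Chaos}^2}{J}.
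\end{equation}
\end{theorem}

For $\beta<1$, the hypothesis asks for $20$ moments in position and $20/(1-\beta)$ moments in velocity. Gaussian laws satisfy it for every $\beta\in[0,1]$. Averaging~\eqref{eq:main} over $j$ gives infinite dimensional Wasserstein chaos: for the normalized norm $(\frac1J\sum_j|z^j|^2)^{1/2}$, the laws of $(\Delta Z^j_t)_{j\le J}$ and $(\Delta\Zb^j_t)_{j\le J}$ are at $W_2$ distance at most $C_{\rm Chaos}J^{-1/2}$ at all times. Empirical chaos follows as well.

\begin{corollary}[Uniform-in-time empirical chaos]\label{cor:emp}
Under the assumptions of Theorem~\ref{thm:main}, the empirical measure $\mu^J_t=\frac1J\sum_j\delta_{Z^j_t}$ satisfies, with $C$ depending also on $d$,
\[
\sup_{t\ge0}\E\,W_2\bigl(\mathcal R\mu^J_t,\mathcal R\mf_t\bigr)^2\le C\,\tau_d(J),\qquad
\tau_d(J)=\begin{cases}J^{-1/2}&\text{if }d=1,\\ J^{-1/2}\log(1+J)&\text{if }d=2,\\ J^{-1/d}&\text{if }d\ge3.\end{cases}
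\]
\end{corollary}

These are the rates of~\cite{FG} for independent samples in the phase space, whose dimension is $2d$. Our last result shows that a heavy tail of $\psi$ is needed.

\begin{proposition}[Failure for integrable communication rates]\label{prop:failure}
Suppose that $I:=\int_0^\infty\psi<\infty$, and that the support of $\mf_0$ is connected and has velocity diameter larger than $4KI$, possibly infinite. Then, for any solution of~\eqref{eq:mf} and every $J\ge2$,
\[
\sup_{t\ge0}\E\bigl|\Delta X^1_t-\Delta\Xb^1_t\bigr|^2=\infty .
\]
\end{proposition}

Thus, for the rate~\eqref{eq:standard}, any $K>0$ and any non-degenerate Gaussian law $\mf_0$, \emph{the estimate~\eqref{eq:main} holds if and only if $\beta\le1$}.

\begin{remark}[Theorem~\ref{thm:GV} is a special case]
Theorem~\ref{thm:GV} does not require Assumption~\ref{ass}. Under its hypotheses, however, \eqref{eq:haliu} shows that~\eqref{eq:ips} is unchanged if $\psi$ is replaced by $\widehat\psi(r)=\psi(\min\{r,x_\infty\})$, and $\widehat\psi$ satisfies Assumption~\ref{ass} with $\beta=0$. Letting $J\to\infty$ in~\eqref{eq:main} shows that the mean-field particles for $\widehat\psi$ also stay within distance $x_\infty$ of each other, so they solve~\eqref{eq:mf} for $\psi$. We recover Theorem~\ref{thm:GV}, with the supremum in time now inside the expectation.
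\end{remark}

\begin{remark}[Comparison with results for unbounded data]
To our knowledge, the rate $1/J$ for unbounded velocities is new even on a bounded time interval, and so is uniqueness under polynomial moments. The finite-time results of~\cite{BCC,HW2} do allow more general rates $\psi$. Our stability estimates differ in form from the one disproved in~\cite{HWY}: they hold under a moment bound and they lose a weight, which is why two different distances appear in~\eqref{eq:W1W2}. We have not tried to optimize the exponent $20$.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

As in~\cite{GV}, convergence will follow from consistency and stability. We do not cut time into steps, however. Instead, we regard the mean-field particles as an approximate solution of~\eqref{eq:ips} on $[0,\infty)$.

To treat~\eqref{eq:ips} and~\eqref{eq:mf} together, let $(\Omega,\pi)$ be a probability space of labels and write $\pi[f]=\int f\,\dd\pi$. From now on, a prime denotes evaluation at a second label $\omega'$, and $\pi'$ denotes integration over $\omega'$. A \emph{solution} is a measurable family $Z=(X,V)$ of $C^1$ paths, indexed by $\Omega$, such that $\pi[|V_t|]$ is locally bounded and
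\begin{equation}\label{eq:label}
\dot X=V,\qquad \dot V=K\pi'\bigl[\Psi(X-X')(V'-V)\bigr]=-a(t,X)V+b(t,X),
\end{equation}
where
\begin{equation}\label{eq:ab}
a(t,x)=K\pi\bigl[\Psi(x-X_t)\bigr],\qquad b(t,x)=K\pi\bigl[\Psi(x-X_t)V_t\bigr].
\end{equation}
Null sets of labels are discarded without comment. System~\eqref{eq:ips} corresponds to the uniform measure on $\{1,\dots,J\}$. Since $a\ge0$, every solution satisfies $|V_t|\le|V_0|+K\int_0^t\pi[|V_s|]\,\dd s$, and $\pi[V_t]$ is constant by antisymmetry. A \emph{weight} is a measurable function $w\colon\Omega\to[1,\infty)$.

We start with elementary properties of the range. Write $\Lambda(x,v)=\Lambda_X(|x|)+\Lambda_V(|v|)$ for the two summands in~\eqref{eq:range}.

\begin{lemma}[Properties of the range]\label{lem:range}
The following hold with constants that depend only on $(K,\beta,c_\psi)$, and on $A$ in \textup{(b)}.
\begin{enumerate}
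\item[\textup{(a)}] $\Lambda$ is convex, $\Lambda\ge1$, $|z|\le C\Lambda(z)$, and $\Lambda(x,v-u)\le C\Lambda(x,v)\Lambda(0,u)$.
\item[\textup{(b)}] Let $A,y,k\ge0$, with $\Lambda_X(y)\le r$ and $\Lambda_V(k)\le r$. If $0\le\ell_0\le\ell_1$ satisfy $\ell_0\le2y+A$ and $\frac K4\int_{\ell_0}^{\ell_1}\psi\le k+A$, then $\ell_1+k\le C_Ar$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from~\eqref{eq:range}. For (b), set $k_*=4(k+A)/(c_\psi K)$ and integrate the lower bound on $\psi$. If $\beta<1$, this gives $(1+\ell_1)^{1-\beta}\le(1+\ell_0)^{1-\beta}+k_*$. If $\beta=1$, it gives $1+\ell_1\le(1+\ell_0)\e^{k_*}\le(1+\ell_0)^2+\e^{2k_*}$.
\end{proof}

\begin{lemma}[Confinement]\label{lem:conf}
Let $Z$ be a solution with $\pi[V_0]=0$, and let $w\ge\Lambda(Z_0)$ be a weight with $\pi[w^2]<\infty$. There are a constant $C_0=C_0(K,\beta,c_\psi)$ and a bounded function $\eps\colon[0,\infty)\to[0,\infty)$, independent of the label, such that
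\[
\sup_{t\ge0}|Z_t|+\int_0^\infty|V_t|\,\dd t\le C_0\bigl(w+\pi[w^2]\bigr),\qquad
|V_t|\le\eps(t)\,w^2,\qquad \int_0^\infty\eps\le C_0\,\pi[w^2].
\]
\end{lemma}

For~\eqref{eq:standard} with $\beta<1$, a bound of this form on the positions is due to Markou~\cite{Ma}, who uses a Lyapunov functional built on variances. We apply the Ha--Liu functional to the sublevel sets of $w$ instead. This covers $\beta=1$ and gives an explicit dependence on the moments, which we need for atypical samples.

The next lemma is the main new ingredient. A direct Gr\"onwall argument would give a constant that is exponentially large in a power of $r$.

\begin{lemma}[Polynomial sensitivity of a trajectory]\label{lem:char}
Let $Z$ and $w$ be as in Lemma~\ref{lem:conf}, with $\pi[w^4]\le M$, and let $a,b$ be given by~\eqref{eq:ab}. Let $f\colon[0,T]\to\R^d$ be continuous. For $\lambda\in\{0,1\}$, let $z^\lambda=(x^\lambda,v^\lambda)$ solve
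\begin{equation}\label{eq:forced}
\dot x=v,\qquad \dot v=-a(t,x)v+b(t,x)+\lambda f(t).
\end{equation}
If $\Lambda(z^0_0)\le r$, $\Lambda(z^1_0)\le r$ and $r\int_0^T|f|\le1$, then
\[
|z^1_T-z^0_T|\le C\,r^4\Bigl(|z^1_0-z^0_0|+\int_0^T|f|\Bigr).
\]
\end{lemma}

Unbounded positions also deprive us of a spectral gap for the alignment operator. The following estimate replaces it.

\begin{lemma}[Integrated decay for linear alignment]\label{lem:lin}
Let $w$ be a weight with $\pi[w^3]\le M$, and let $q_t(\omega,\omega')$ be a measurable symmetric kernel with $c_1/(w+w')\le q_t\le K$, where $c_1>0$. Let $\eta$ be a measurable family of $C^1$ paths with $|\eta_t|/w$ uniformly bounded, $\pi[\eta_t]=0$ and $\dot\eta=\pi'[q\,(\eta'-\eta)]+g$. Then, with $C=C(K,M,c_1)$,
\[
\int_0^t\pi\bigl[|\eta_s|\bigr]\,\dd s\le C\Bigl(\pi\bigl[w^2|\eta_0|\bigr]+\int_0^t\pi\bigl[w^2|g_s|\bigr]\,\dd s\Bigr)\qquad\text{for all }t\ge0.
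\]
\end{lemma}

Together, these lemmas give the stability estimate on which the paper rests.

\begin{theorem}[Weighted uniform-in-time stability]\label{thm:stab}
Let $w$ be a weight with $\pi[w^{10}]\le M$, and let $Z$ be a solution with $\pi[V_0]=0$ and $\Lambda(Z_0)\le w$. Let $\Zt=(\Xt,\Vt)$ be a measurable family of $C^1$ paths that solves~\eqref{eq:label} up to a residual $\res$:
\[
\frac{\dd\Xt}{\dd t}=\Vt,\qquad\frac{\dd\Vt}{\dd t}=K\pi'\bigl[\Psi(\Xt-\Xt')(\Vt'-\Vt)\bigr]+\res .
\]
Assume that $\Lambda(\Zt_0)\le w$, that $\pi[\Vt_t]=0$ for all $t$, and that, for some function $\widetilde\eps$ of time alone,
\begin{equation}\label{eq:apriori}
\sup_{t\ge0}|\Zt_t|+\int_0^\infty|\Vt_t|\,\dd t\le Mw,\qquad|\Vt_t|\le\widetilde\eps(t)\,w^2,\qquad\int_0^\infty\widetilde\eps\le M .
\end{equation}
Then, for every label,
\begin{equation}\label{eq:stab}
\sup_{t\ge0}|\Zt_t-Z_t|\le C\bigl(w^4\delta+w^5\,\pi[w^8\delta]\bigr),\qquad\text{where}\quad\delta=|\Zt_0-Z_0|+\int_0^\infty|\res_t|\,\dd t .
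\end{equation}
\end{theorem}

If $\Zt$ is an exact solution, then~\eqref{eq:apriori} follows from Lemma~\ref{lem:conf} after enlarging $M$.

\section{Proof of Theorem~\ref{thm:main}: uniform-in-time propagation of chaos}\label{sec:proofmain}

Equations~\eqref{eq:ips} and~\eqref{eq:mf} are Galilean invariant. By Lemma~\ref{lem:range}(a) and Jensen's inequality, subtracting the mean velocity changes the moments of $\Lambda$ by at most a factor $C$. We therefore assume in this section that $\int v\,\dd\mf_0=0$.

\subsection{Construction of the mean-field process}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Take $(\Omega,\pi)=(\R^{2d},\mf_0)$ and $Z_0(z)=z$. Let $(\mathcal F_n)$ be an increasing sequence of finite $\sigma$-algebras generating the Borel sets, and put
\[
Z^n_0=\pi[Z_0\mid\mathcal F_n],\qquad w=\sup_n\pi[\Lambda\mid\mathcal F_n].
\]
Then $\pi[V^n_0]=0$, $\Lambda(Z^n_0)\le w$ by convexity, and $\pi[w^{10}]<\infty$ by Doob's inequality. Since $Z^n_0$ takes finitely many values, \eqref{eq:label} with this initial condition is a finite, locally Lipschitz system with linear growth. It has a global solution $Z^n$.

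By martingale convergence, $Z^n_0\to Z_0$ almost everywhere, and $|Z^n_0|\le Cw$. Theorem~\ref{thm:stab}, applied to $Z^n$ and $Z^m$, and dominated convergence show that $(Z^n)$ is Cauchy, uniformly in time, for almost every label. Lemma~\ref{lem:conf} gives $|Z^n_t|\le Cw$, so we may pass to the limit in the integral form of~\eqref{eq:label}. The limit, evaluated at a random label with law $\mf_0$, solves~\eqref{eq:mf}.

Two solutions of~\eqref{eq:mf} with the same initial condition $Z_0$ are solutions of~\eqref{eq:label} on the underlying probability space. They coincide, by~\eqref{eq:stab} with $w=\Lambda(Z_0)$ and $\delta=0$. For~\eqref{eq:W1W2}, let $\pi$ be an optimal $W_2$ coupling of the initial laws and let $w(z,\widetilde z)=\Lambda(z)+\Lambda(\widetilde z)$. Integrating~\eqref{eq:stab} gives $W_1(\mf_t,\overline\sigma_t)\le C\pi[w^8\delta]\le C\pi[w^{16}]^{1/2}\,W_2(\mf_0,\overline\sigma_0)$.
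\end{proof}

\subsection{Proof of the main estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Lambda_j=\Lambda(z_j)$. Lemma~\ref{lem:conf}, applied on $(\R^{2d},\mf_0)$ with $w=\Lambda$, gives a deterministic function $\eps$ such that, almost surely,
\begin{equation}\label{eq:mfbounds}
\sup_{t\ge0}|\Zb^j_t|+\int_0^\infty|\Vb^j_t|\,\dd t\le C\Lambda_j,\qquad|\Vb^j_t|\le\eps(t)\Lambda_j^2,\qquad\int_0^\infty\eps\le C .
\end{equation}
In the rest of the proof, $\pi$ is the uniform measure on $\{1,\dots,J\}$.

\paragraph{Step 1. Consistency.}
The mean-field particles solve~\eqref{eq:ips} up to the residuals
\[
F^j_t=\frac KJ\sum_{k=1}^J\Bigl(H\bigl(\Zb^j_t-\Zb^k_t\bigr)-(H\star\mf_t)\bigl(\Zb^j_t\bigr)\Bigr).
\]
Conditionally on $z_j$, the terms with $k\ne j$ are independent and centered, and the term $k=j$ is deterministic. Each term has conditional $L^2$ norm at most $|\Vb^j_t|+(\E|\Vb_t|^2)^{1/2}\le|\Vb^j_t|+C\eps(t)$. Hence
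\[
\E\bigl[|F^j_t|^2\bigm|z_j\bigr]^{1/2}\le\frac K{\sqrt J}\bigl(|\Vb^j_t|+C\eps(t)\bigr).
\]
Let $T_j=\int_0^\infty|F^j_t|\,\dd t$. Minkowski's inequality and~\eqref{eq:mfbounds} give
\begin{equation}\label{eq:consistency}
\E\bigl[T_j^2\bigm|z_j\bigr]\le\frac{C\Lambda_j^2}{J}.
\end{equation}

\paragraph{Step 2. Recentering.}
Let $\widehat x$ and $\widehat v$ be the empirical means of the $x_j$ and the $v_j$, and define
\[
Y^j_t=\Delta Z^j_t+(\widehat x,0),\qquad\widetilde Y^j_t=\Delta\Zb^j_t+(\widehat x,0).
\]
Both families start from $(x_j,v_j-\widehat v)$ and have zero mean velocity at all times. The family $Y$ is a solution. Since $\sum_{j,k}H(\Zb^j-\Zb^k)=0$, the family $\widetilde Y$ solves~\eqref{eq:label} up to the residual $\res^j=F^j-\pi[F]$. By Lemma~\ref{lem:range}(a) and Jensen's inequality, for some constant $C_*\ge1$,
\[
\Lambda(x_j,v_j-\widehat v)\le w_j:=C_*\Lambda_j\,\pi[\Lambda].
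\]
By exchangeability, the left-hand side of~\eqref{eq:main} equals $\E[\mathcal D]$, where $\mathcal D=\pi\bigl[\sup_t|\widetilde Y_t-Y_t|^2\bigr]$. Set $Q=\pi[\Lambda^{10}]$ and consider the event $\mathcal G=\{Q\le2\E Q\}$.

\paragraph{Step 3. Typical samples.}
On $\mathcal G$ we have $\Lambda_j\le w_j\le C\Lambda_j$ and $\pi[w^{10}]\le C$. By~\eqref{eq:mfbounds}, the family $\widetilde Y$ satisfies~\eqref{eq:apriori} there, with $\widetilde\eps=C\eps$ and a deterministic constant in place of $M$. Theorem~\ref{thm:stab} applies with $\delta_j\le T_j+\pi[T]$, and gives
\[
\sup_{t\ge0}|\widetilde Y^j_t-Y^j_t|\le C\bigl(\Lambda_j^4T_j+\Lambda_j^5\,\pi[\Lambda^8T]\bigr).
\]
Squaring, averaging over $j$ and using $Q\le C$, we find $\mathcal D\le C\pi[\Lambda^{16}T^2]$ on $\mathcal G$. By~\eqref{eq:consistency},
\[
\E[\mathcal D\one_{\mathcal G}]\le\frac CJ\,\E\bigl[\Lambda_1^{18}\bigr]\le\frac CJ .
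\]

\paragraph{Step 4. Atypical samples.}
For every sample, Lemma~\ref{lem:conf} and Jensen's inequality give
\[
\pi\Bigl[\sup_t|Y_t|^2\Bigr]\le C\pi[w^2]^2\le CQ^{4/5},
\]
while~\eqref{eq:mfbounds} gives $\pi[\sup_t|\widetilde Y_t|^2]\le C\pi[\Lambda^2]$. As $Q\ge1$, it follows that $\mathcal D\le CQ^2$. Outside $\mathcal G$ we have $Q\le2(Q-\E Q)$, and so
\[
\E[\mathcal D\one_{\mathcal G^c}]\le C\operatorname{Var}(Q)\le\frac CJ\,\E\bigl[\Lambda_1^{20}\bigr]\le\frac CJ .
\]
Adding the bounds of Steps 3 and 4 proves~\eqref{eq:main}.
\end{proof}

\subsection{Empirical chaos}

\begin{proof}[Proof of Corollary~\ref{cor:emp}]
Let $\overline\mu^J_t$ be the empirical measure of the $\Zb^j_t$. Theorem~\ref{thm:main} gives $\E W_2(\mathcal R\mu^J_t,\mathcal R\overline\mu^J_t)^2\le C/J$. Centering a coupling can only decrease its quadratic cost, so $W_2(\mathcal R\overline\mu^J_t,\mathcal R\mf_t)\le W_2(\overline\mu^J_t,\mf_t)$. By~\cite[Theorem 1]{FG}, the empirical measure of $J$ independent samples from a law on $\R^{2d}$ has expected squared $W_2$ error at most $C\tau_d(J)$, where $C$ depends only on $d$ and on a bound for the moment of order $20$. For $\mf_t$, this moment is bounded uniformly in time by~\eqref{eq:mfbounds}.
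\end{proof}

\section{Proof of Proposition~\ref{prop:failure}: integrable communication rates}\label{sec:failure}

A sample concentrated in a small ball flocks. A uniform error bound would therefore force nearby mean-field trajectories, and then all of them, to stay together. This is incompatible with samples in which one particle escapes.

\begin{proof}[Proof of Proposition~\ref{prop:failure}]
Given $(\mf_t)$, equation~\eqref{eq:mf} is a locally Lipschitz differential equation, so $\Xb^j_t=y_t(z_j)$ for some Borel maps $y_t$. Suppose that the supremum in the statement is finite. By exchangeability,
\begin{equation}\label{eq:contra}
\sup_{t\ge0}\E\bigl|(X^1_t-X^2_t)-\bigl(y_t(z_1)-y_t(z_2)\bigr)\bigr|^2<\infty .
\end{equation}
Choose points $(x_+,v_+)$ and $(x_-,v_-)$ in the support of $\mf_0$, and $\delta>0$, such that
\[
|v_+-v_-|>4KI+2\delta,\qquad\delta<K\int_\delta^\infty\psi .
\]
For $z$ in the support, let $B_z$ be the open ball of diameter $\delta$ centered at $z$.

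\paragraph{Step 1. The mean-field trajectories stay together.}
With positive probability, all of $z_1,\dots,z_J$ lie in $B_z$. On this event, $|X^1_t-X^2_t|$ is bounded by a constant, by~\eqref{eq:haliu}. From~\eqref{eq:contra} and independence we deduce that
\[
\sup_{t\ge0}\int_{B_z}|y_t-m_t(z)|^2\,\dd\mf_0<\infty,
\]
where $m_t(z)$ is the $\mf_0$-average of $y_t$ over $B_z$. If $z$ and $\widetilde z$ are in the support and $|z-\widetilde z|<\delta/2$, then $B_z\cap B_{\widetilde z}$ has positive mass, and so $m_t(z)-m_t(\widetilde z)$ is bounded in time. By connectedness, this holds for any two points of the support.

Let $\mathcal A$ be the event that $z_1\in B_{(x_+,v_+)}$ and $z_2,\dots,z_J\in B_{(x_-,v_-)}$. It has positive probability, and we have shown that $\E[\one_{\mathcal A}|y_t(z_1)-y_t(z_2)|^2]$ is bounded in time. By~\eqref{eq:contra}, so is $\E[\one_{\mathcal A}|X^1_t-X^2_t|^2]$.

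\paragraph{Step 2. The first particle escapes on $\mathcal A$.}
Let $\nu=(v_+-v_-)/|v_+-v_-|$, $u_j=\nu\cdot V^j$ and $\Gamma=u_1-\max_{k\ge2}u_k$. On $\mathcal A$ we have $\Gamma(0)>4KI+\delta$. Put
\[
P=\frac KJ\sum_{k\ge2}\Psi(X^1-X^k)(u_1-u_k).
\]
Then $\dot u_1=-P$. As long as $\Gamma>0$, any index $k\ge2$ attaining the maximum satisfies $\dot u_k\le P$, so $\dot\Gamma\ge-2P$ almost everywhere. During this time, $s_k=\nu\cdot(X^1-X^k)$ increases with derivative $u_1-u_k$, and $\Psi(X^1-X^k)\le\psi(|s_k|)$. Therefore
\[
\int P\,\dd t\le K\int_\R\psi(|s|)\,\dd s=2KI .
\]
It follows that $\Gamma>\delta$ at all times. Hence $|X^1_t-X^2_t|\ge\delta t-|x_+-x_-|-\delta$ on $\mathcal A$, which contradicts Step~1.
\end{proof}

\section{Proofs of the auxiliary results}\label{sec:auxproofs}

\subsection{Proof of the confinement estimate, Lemma~\ref{lem:conf}}

\begin{proof}
Let $r_0=2C_1\pi[w^2]$, where $C_1\ge1$ is fixed below. For $r\ge r_0$, the set $G_r=\{w\le r\}$ has measure at least $\frac12$. Define
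\[
k_r(t)=\sup_{G_r}|V_t|,\qquad\ell_r(t)=\sup_{G_r}|X_0|+\int_0^tk_r,\qquad m(t)=\pi\bigl[|V_t|\one_{w>r_0}\bigr].
\]
The paths $V(\omega)$, $\omega\in G_r$, are locally bounded and locally Lipschitz, uniformly in $\omega$. Hence $k_r$ is locally Lipschitz.

\paragraph{Step 1. A differential inequality on each sublevel set.}
Let $\psi_*=\psi(2\ell_r(t))$, so that $\Psi(X-X')\ge\psi_*$ on $G_r\times G_r$. Since $\pi[V]=0$,
\[
\dot V+KV=K\bigl(1-\pi'[\Psi(X-X')]\bigr)V+K\pi'\bigl[(\Psi(X-X')-\psi_*)V'\bigr].
\]
Fix a label in $G_r$ and split the last integral. For $\omega'\in G_r$, the coefficient of $V'$ is non-negative and $|V'|\le k_r$. For $\omega'\notin G_r$, its modulus is at most $1$. This gives
\[
|\dot V+KV|\le K\bigl(1-\tfrac12\psi_*\bigr)k_r+Km .
\]
Multiply by $\e^{Kt}$, integrate between two times, and take the supremum over $G_r$. Differentiating the result, we obtain $\dot k_r\le-\frac K2\psi(2\ell_r)k_r+Km$ almost everywhere. Since $\dot\ell_r=k_r$,
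\begin{equation}\label{eq:lyap}
k_r(t)+\frac K4\int_{2\ell_r(0)}^{2\ell_r(t)}\psi\le k_r(0)+K\int_0^tm .
\end{equation}

\paragraph{Step 2. Bootstrap.}
Suppose that $\int_0^tm\le1$. We have $\Lambda_X(\ell_r(0))\le r$ and $\Lambda_V(k_r(0))\le r$. By~\eqref{eq:lyap} and Lemma~\ref{lem:range}(b) with $A=K$,
\begin{equation}\label{eq:level}
\ell_r(t)+k_r(t)\le C_1r\qquad\text{for all }r\ge r_0,
\end{equation}
with a constant that depends only on $(K,\beta,c_\psi)$. This fixes $C_1$. For a label with $w>r_0$, taking $r=w$ gives $\int_0^t|V_s|\,\dd s\le C_1w$. Consequently,
\[
\int_0^tm\le C_1\pi\bigl[w\one_{w>r_0}\bigr]\le\frac{C_1\pi[w^2]}{r_0}=\frac12 .
\]
By continuity, $\int_0^tm$ never reaches $1$, and~\eqref{eq:level} holds for all $t$. Taking $r=\max\{w,r_0\}$ proves the first claim.

\paragraph{Step 3. The function $\eps$.}
Set $\eps=\sum_{i\ge0}4^{1-i}k_{2^ir_0}$. By~\eqref{eq:level}, both $\sup\eps$ and $\int_0^\infty\eps$ are at most $8C_1r_0$. Given a label, let $i\ge0$ be the least integer with $w\le2^ir_0$. Then $2^{i-1}\le w$, and so $|V_t|\le4^{i-1}\eps(t)\le\eps(t)w^2$.
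\end{proof}

\subsection{Proof of the sensitivity estimate, Lemma~\ref{lem:char}}

The dangerous term in the linearization of~\eqref{eq:forced} is $(\nabla a\cdot\xi)v$, where $\xi$ is the position error. We show that a trajectory is nearly straight, so that this term acts essentially in one direction. In that direction, its longitudinal part is absorbed by a change of unknown. This change of unknown is modeled on the first integral behind the first-order reduction of the one-dimensional model~\cite{HPZ}; see also~\cite{LS} for unidirectional flocks. The resulting system is triangular up to integrable errors.

\begin{proof}
Write $\jap x=1+|x|$, and let $\eps$ be given by Lemma~\ref{lem:conf}. Thus $\jap{X_t}\le Cw$, $|V_t|\le\eps w^2$ and $\int_0^\infty\eps\le C$.

\paragraph{Step 1. Bounds on the fields.}
Integrating the bound on the logarithmic derivative of $\psi$ gives
\begin{equation}\label{eq:doubling}
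\Psi(x)\le\max\bigl\{1,\jap y/\jap x\bigr\}^L\,\Psi(y)\qquad\text{for all }x,y\in\R^d .
\end{equation}
We deduce that
\[
\Psi(x-y)\le C\jap y\Psi(x),\qquad|\nabla\Psi(x-y)|\le C\jap y^2\,\frac{\Psi(x)}{\jap x}\quad\text{almost everywhere}.
\]
Indeed, the first bound follows from~\eqref{eq:doubling} if $|y|\le|x|/2$, and from $\Psi(x)\ge c_\psi/(2\jap y)$ otherwise. The second follows from the first, from Assumption~\ref{ass} and from $\jap x\le\jap{x-y}\jap y$. Moreover, the labels with $w\le2M$ carry at least half of the mass and satisfy $|X_t|\le C$. Inserting these facts in~\eqref{eq:ab}, we get
\begin{equation}\label{eq:fields}
\begin{gathered}
c\Psi(x)\le\tfrac K2\psi(|x|+C)\le a(t,x)\le C\Psi(x),\qquad|b(t,x)|\le C\eps(t)\Psi(x),\\
|\nabla a|\le C\frac{\Psi(x)}{\jap x},\qquad|\partial_ta|+|\nabla b|\le C\eps(t)\frac{\Psi(x)}{\jap x}.
\end{gathered}
\end{equation}
We may assume that $a$ is $C^1$ and that $b$ and $\nabla b$ are continuous. To see this, keep $Z$ fixed and replace $\Psi$ in~\eqref{eq:ab} by a mollification at a scale at most $1$. The bounds~\eqref{eq:fields} hold uniformly in the scale. As the scale tends to zero, the fields converge uniformly, and hence the solutions of~\eqref{eq:forced} converge on $[0,T]$.

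\paragraph{Step 2. Interpolation.}
For $\lambda\in[0,1]$, let $(x,v)$ solve~\eqref{eq:forced} from the initial condition $(1-\lambda)z^0_0+\lambda z^1_0$, whose range is at most $r$ by convexity. Let $\xi=\partial_\lambda x$ and $\eta=\partial_\lambda v$. It suffices to prove, for each fixed $\lambda$, that
\begin{equation}\label{eq:goal}
|\xi(T)|+|\eta(T)|\le Cr^4\delta,\qquad\text{where}\quad\delta=|z^1_0-z^0_0|+\int_0^T|f| .
\end{equation}
Set
\[
\alpha(t)=a(t,x_t),\qquad n(t)=\jap{x_t},\qquad h(t)=b(t,x_t)+\lambda f(t),
\]
so that $\dot v=-\alpha v+h$ and $\int_0^T|h|\le C$. Then $|v_t|+\int_0^t\alpha|v|\le|v_0|+C$. By~\eqref{eq:fields}, $\alpha\ge\frac K2\psi(\ell)$ for $\ell(t)=C+|x_0|+\int_0^t|v|$. Hence $\frac K2\int_{\ell(0)}^{\ell(t)}\psi\le|v_0|+C$, and Lemma~\ref{lem:range}(b) bounds $\ell$ and $|v|$ by $Cr$. Using also $\beta\le1$ and $r\int_0^T|f|\le1$, we obtain
\begin{equation}\label{eq:basic}
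n+|v|\le Cr,\qquad\frac cn\le\alpha\le K,\qquad\int_0^T\frac{|h|}\alpha\le C\int_0^T\eps+Cr\int_0^T|f|\le C .
\end{equation}
For $s\le t$, introduce
\[
\theta(t,s)=\exp\Bigl(-\int_s^t\alpha\Bigr),\qquad\Theta(t,s)=\int_s^t\theta(\sigma,s)\,\dd\sigma .
\]
Since $\int_s^t\alpha(\sigma)\theta(\sigma,s)\,\dd\sigma\le1$, we have $\Theta(t,s)\le\max_{[s,t]}1/\alpha$. Given a base time $s_0$, choose a unit vector $\nu$ with $v_{s_0}=|v_{s_0}|\nu$. For $t\ge s_0$, Duhamel's formula reads
\begin{equation}\label{eq:split}
v_t=u(t)\nu+U(t),\qquad u(t)=\theta(t,s_0)|v_{s_0}|,\qquad U(t)=\int_{s_0}^t\theta(t,s)h(s)\,\dd s .
\end{equation}
By Fubini's theorem,
\begin{equation}\label{eq:U}
\int_{s_0}^t|U|\le\int_{s_0}^t\Theta(t,s)|h(s)|\,\dd s,\qquad\int_{s_0}^T\alpha|U|\le\int_{s_0}^T|h|\le C .
\end{equation}

\paragraph{Step 3. The trajectory approaches the flock once.}
We claim that
\begin{equation}\label{eq:quasi}
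\max_{[s,t]}n\le C\max\{n(s),n(t)\}\qquad\text{for }0\le s\le t\le T .
\end{equation}
Let $N$ be the left-hand side, and assume that $N>2\max\{n(s),n(t)\}$. The maximum is then attained in an interval $[s_0,s_1]\subset[s,t]$ on which $N/2\le n\le N$, with $n(s_0)=n(s_1)=N/2$. By~\eqref{eq:doubling} and~\eqref{eq:fields}, all values of $\alpha$ on this interval are comparable. With base time $s_0$, estimates~\eqref{eq:U} and~\eqref{eq:basic} therefore give $\int_{s_0}^{s_1}|U|\le C$. So $x$ stays within distance $C$ of a point that moves monotonically along a line. By convexity of the norm, $N\le N/2+2C$. Thus $N\le4C$, and~\eqref{eq:quasi} follows because $n\ge1$.

Let $t_*$ be a time at which $n$ is minimal on $[0,T]$. By~\eqref{eq:quasi}, $n(t)\le Cn(s)$ if $s\le t\le t_*$, and $n(s)\le Cn(t)$ if $t_*\le s\le t$. By~\eqref{eq:doubling} and~\eqref{eq:fields}, it follows that
\begin{align}
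\alpha(s)&\le C\alpha(t),&\Theta(t,s)&\le C/\alpha(s)&&\text{if }0\le s\le t\le t_*,\label{eq:in}\\
\alpha(t)&\le C\alpha(s),&\Theta(t,s)&\le C/\alpha(t)&&\text{if }t_*\le s\le t\le T.\label{eq:out}
\end{align}

\paragraph{Step 4. The cancellation.}
Differentiating~\eqref{eq:forced} in $\lambda$ gives
\[
\dot\xi=\eta,\qquad\dot\eta=-\alpha\eta-(\nabla a\cdot\xi)v+(\nabla b)\xi+f .
\]
Fix a base time $s_0$. Write $\xi=\xi_\parallel\nu+\xi_\perp$ with $\xi_\perp\cdot\nu=0$, decompose $\eta$ in the same way, and set
\[
p=\eta_\parallel+\alpha\xi_\parallel .
\]
By~\eqref{eq:split}, $\dot\alpha=u\,\nabla a\cdot\nu+\nabla a\cdot U+\partial_ta$. The term $u(\nabla a\cdot\nu)\xi_\parallel$ thus appears in $\dot\alpha\xi_\parallel$ and in $\dot\eta_\parallel$ with opposite signs, and we are left with
\begin{equation}\label{eq:triangular}
\dot\eta_\perp=-\alpha\eta_\perp+g_\perp,\qquad
\dot\xi_\perp=\eta_\perp,\qquad
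\dot p=-u\,\nabla a\cdot\xi_\perp+g_\parallel,\qquad
\dot\xi_\parallel=-\alpha\xi_\parallel+p .
\end{equation}
Here, with $\zeta=f+(\nabla b)\xi-(\nabla a\cdot\xi)U$, the remainders are $g_\perp=\zeta_\perp$ and $g_\parallel=\zeta_\parallel+(\partial_ta+\nabla a\cdot U)\xi_\parallel$. By~\eqref{eq:fields}, both are bounded in modulus by
\begin{equation}\label{eq:g}
g:=|f|+C\,\frac\alpha n\bigl(\eps+|U|\bigr)|\xi| .
\end{equation}
Let $\delta_0=|\xi(s_0)|+|\eta(s_0)|$. Integrating the equations~\eqref{eq:triangular} one after the other gives, for $t\ge s_0$,
\begin{equation}\label{eq:duhamel}
\begin{aligned}
|\eta_\perp(t)|&\le\delta_0+\int_{s_0}^tg,&
|\xi_\perp(t)|&\le\delta_0\bigl(1+\Theta(t,s_0)\bigr)+\int_{s_0}^t\Theta(t,s)g(s)\,\dd s,\\
|p(t)|&\le C\delta_0+\int_{s_0}^tg+C\int_{s_0}^t\frac{u\alpha}n|\xi_\perp|,\quad&
|\xi_\parallel(t)|&\le\delta_0+\max_{[s_0,t]}\frac{|p|}\alpha .
\end{aligned}
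\end{equation}
We recover $\eta$ from the inequality $|\eta|\le|\eta_\perp|+|p|+\alpha|\xi_\parallel|$.

\paragraph{Step 5. The incoming phase.}
Take $s_0=0$ and $t\le t_*$. By~\eqref{eq:U}, \eqref{eq:in} and~\eqref{eq:basic}, we have $\int_0^{t_*}|U|\le C$. Consequently,
\begin{equation}\label{eq:lengthin}
\int_s^tu\le|x_t-x_s|+C\le Cn(s)\qquad\text{for }s\le t\le t_* .
\end{equation}
Define the non-decreasing function
\[
B(t)=\delta_0\frac{n(0)}{\alpha(0)}+\int_0^t\frac n\alpha\,g .
\]
From~\eqref{eq:duhamel}, \eqref{eq:in}, $\alpha\le K$ and $n\ge1$, we get
\[
|\xi_\perp(t)|\le C\Bigl(\frac{\delta_0}{\alpha(0)}+\int_0^t\frac g\alpha\Bigr),\qquad
\frac{|p(t)|}{\alpha(t)}\le C\Bigl(\frac{\delta_0}{\alpha(0)}+\int_0^t\frac g\alpha+\int_0^tu|\xi_\perp|\Bigr).
\]
Insert the first bound in the second, and use Fubini's theorem with~\eqref{eq:lengthin}. This gives $|p|/\alpha\le CB$, and hence $|\xi|+|\eta|\le CB$. Now~\eqref{eq:g} and~\eqref{eq:basic} imply
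\[
\dot B\le Cr^2|f|+C\bigl(\eps+|U|\bigr)B,\qquad B(0)\le Cr^2\delta .
\]
The coefficient $\eps+|U|$ has integral at most $C$ on $[0,t_*]$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:tstar}
|\xi(t_*)|+|\eta(t_*)|\le Cr^2\delta .
\end{equation}

\paragraph{Step 6. The outgoing phase.}
Now take $s_0=t_*$, redefining $\nu,u,U,p,g$ and $\delta_0$ accordingly. By~\eqref{eq:out}, \eqref{eq:U} and~\eqref{eq:basic},
\[
\int_{t_*}^t|U|\le\frac C{\alpha(t)}\int_{t_*}^t\alpha|U|\le Cn(t),\qquad\text{so that}\qquad
\int_{t_*}^tu\le|x_t-x_{t_*}|+Cn(t)\le Cn(t).
\]
For $t_*\le s\le t$, the relation $u(t)=\theta(t,s)u(s)$ gives $u(t)\Theta(t,s)=\theta(t,s)\int_s^tu\le C\theta(t,s)n(t)$. Therefore
\[
\int_s^T\frac{u(t)\alpha(t)}{n(t)}\,\Theta(t,s)\,\dd t\le C\int_s^T\alpha(t)\theta(t,s)\,\dd t\le C .
\]
We also have $\int_{t_*}^Tu\alpha/n\le|v_{t_*}|\le Cr$. Define
\[
D(t)=r\delta_0+\int_{t_*}^tg .
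\]
Inserting the bound on $\xi_\perp$ in the bound on $p$ in~\eqref{eq:duhamel}, the last two estimates yield $|p|\le CD$. By~\eqref{eq:out} and~\eqref{eq:duhamel}, it follows that $\alpha|\xi|+|\eta|\le CD$. Since $1/n\le\min\{1,C\alpha\}$, definition~\eqref{eq:g} gives
\[
\dot D\le|f|+C\bigl(\eps+\alpha|U|\bigr)D .
\]
The coefficient has integral at most $C$, by~\eqref{eq:U}. Gr\"onwall's inequality and~\eqref{eq:tstar} give $D(T)\le Cr^3\delta$. Since $1/\alpha(T)\le Cr$, this proves~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of the integrated decay estimate, Lemma~\ref{lem:lin}}

We combine a Lyapunov inequality with a local minorization of the kernel, as in the subgeometric Harris theorem; see for instance~\cite{CM}.

\begin{proof}
We may assume that the right-hand side of the claim is finite. For every label and almost every time,
\begin{equation}\label{eq:kato}
\frac{\dd}{\dd t}|\eta|\le-\pi'[q]\,|\eta|+\bigl|\pi'[q\eta']\bigr|+|g| .
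\end{equation}
By Jensen's inequality, $\pi'[q]\ge c_1/(w+M)\ge c_2/w$, with $c_2=c_1/(1+M)$. Multiplying~\eqref{eq:kato} by $w^2$ and integrating gives
\begin{equation}\label{eq:harris1}
\frac{\dd}{\dd t}\pi\bigl[w^2|\eta|\bigr]\le-c_2\,\pi\bigl[w|\eta|\bigr]+KM\,\pi\bigl[|\eta|\bigr]+\pi\bigl[w^2|g|\bigr].
\end{equation}
Next, let $r_1=\max\{2M,4KM/c_2\}$, $G=\{w\le r_1\}$ and $q_*=c_1/(2r_1)$. Then $\pi(G)\ge\frac12$ and $q\ge q_*$ on $G\times G$. For a label in $G$ and any $\omega'$, we thus have $|q-q_*|\le q-q_*+2q_*w'/r_1$. Since $\pi[\eta]=0$, it follows that, on $G$,
\[
\bigl|\pi'[q\eta']\bigr|=\bigl|\pi'[(q-q_*)\eta']\bigr|\le\pi'\bigl[q|\eta'|\bigr]-q_*\Bigl(\pi\bigl[|\eta|\bigr]-\frac2{r_1}\pi\bigl[w|\eta|\bigr]\Bigr).
\]
Outside $G$, we use $|\pi'[q\eta']|\le\pi'[q|\eta'|]$. When~\eqref{eq:kato} is integrated, the terms containing $q$ cancel by symmetry, and
\begin{equation}\label{eq:harris2}
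\frac{\dd}{\dd t}\pi\bigl[|\eta|\bigr]\le-q_*\pi(G)\Bigl(\pi\bigl[|\eta|\bigr]-\frac2{r_1}\pi\bigl[w|\eta|\bigr]\Bigr)+\pi\bigl[|g|\bigr].
\end{equation}
Multiply~\eqref{eq:harris2} by $A=KM/(q_*\pi(G))$ and add~\eqref{eq:harris1}. By the choice of $r_1$,
\[
\frac{\dd}{\dd t}\pi\bigl[(w^2+A)|\eta|\bigr]\le-\frac{c_2}2\,\pi\bigl[w|\eta|\bigr]+\pi\bigl[(w^2+A)|g|\bigr].
\]
The claim follows by integrating in time, because $w\ge1$.
\end{proof}

\subsection{Proof of the stability estimate, Theorem~\ref{thm:stab}}

\begin{proof}
We may assume that $\pi[w^8\delta]<\infty$. Let $\xi=\Xt-X$, $\eta=\Vt-V$ and $S(t)=\pi[w^4|\xi_t|]$. By Lemma~\ref{lem:conf} and~\eqref{eq:apriori},
\begin{equation}\label{eq:trivial}
|Z_t|+|\Zt_t|\le Cw\qquad\text{for all }t\ge0,
\end{equation}
so $S$ is bounded. Note also that $\Psi$ is $L$-Lipschitz.

\paragraph{Step 1. The mean velocity error.}
We have $\pi[\eta]=0$ and $\dot\eta=\pi'[q\,(\eta'-\eta)]+g$, where
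\[
q=K\Psi(X-X'),\qquad g=\res+K\pi'\Bigl[\bigl(\Psi(\Xt-\Xt')-\Psi(X-X')\bigr)(\Vt'-\Vt)\Bigr].
\]
By~\eqref{eq:trivial} and $\beta\le1$, the kernel satisfies $c/(w+w')\le q\le K$. Furthermore,
\[
|g|\le|\res|+KL\,\widetilde\eps\;\pi'\bigl[(|\xi|+|\xi'|)(w^2+w'^2)\bigr],\qquad\text{so that}\qquad
\pi\bigl[w^2|g|\bigr]\le\pi\bigl[w^2|\res|\bigr]+C\widetilde\eps S .
\]
Lemma~\ref{lem:lin} therefore gives
\begin{equation}\label{eq:meaneta}
\int_0^t\pi\bigl[|\eta_s|\bigr]\,\dd s\le C\pi[w^2\delta]+C\int_0^t\widetilde\eps S .
\end{equation}

\paragraph{Step 2. The error of a single label.}
Let $a,b$ be the fields generated by $Z$. For a fixed label, $Z$ solves~\eqref{eq:forced} with $\lambda=0$, and $\Zt$ solves it with $\lambda=1$ and the continuous forcing
\[
f=\res+K\pi'\bigl[\Psi(\Xt-X')\eta'\bigr]+K\pi'\Bigl[\bigl(\Psi(\Xt-\Xt')-\Psi(\Xt-X')\bigr)(\Vt'-\Vt)\Bigr].
\]
This forcing satisfies $|f|\le|\res|+K\pi[|\eta|]+KL(\widetilde\eps+|\Vt|)S$. If $w\int_0^t|f|\le1$, we apply Lemma~\ref{lem:char} on $[0,t]$, with $r$ equal to the weight of the label. Otherwise, \eqref{eq:trivial} gives $|\Zt_t-Z_t|\le Cw^2\int_0^t|f|$. In both cases, using~\eqref{eq:meaneta},
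\begin{equation}\label{eq:single}
|\Zt_t-Z_t|\le Cw^4\Bigl(\delta+\pi[w^2\delta]+\int_0^t\bigl(\widetilde\eps+|\Vt|\bigr)S\Bigr).
\end{equation}

\paragraph{Step 3. Gr\"onwall's inequality.}
Multiplying~\eqref{eq:single} by $w^4$ and integrating over the labels, we find
\[
S(t)\le C\pi[w^8\delta]+C\int_0^t\Bigl(\widetilde\eps+\pi\bigl[w^8|\Vt|\bigr]\Bigr)S .
\]
By~\eqref{eq:apriori}, the coefficient of $S$ has integral at most $M+M\pi[w^9]\le C$ on $[0,\infty)$. Hence $\sup_tS(t)\le C\pi[w^8\delta]$. Substituting this in~\eqref{eq:single}, and using $\int_0^\infty(\widetilde\eps+|\Vt|)\le2Mw$, we obtain~\eqref{eq:stab}.
\end{proof}

\end{document}
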